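\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bu}{\bar u}
\newcommand{\bM}{\bar M}

\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Decay or blow-up for the Prandtl system]
{Fast decay or blow-up: a dichotomy for the Prandtl system with small analytic data}
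\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a necessary and sufficient condition for global existence in the two-dimensional Prandtl system with zero outer flow, for data that are small, tangentially analytic and localized. A solution is global if and only if it decays like $t^{-7/4}$ in a weighted $L^2$ norm, which is one full power of $t$ faster than a typical solution of the heat equation. Every other solution has a finite lifespan. No symmetry, sign or nondegeneracy condition is imposed. We also prove a theorem of Fujita type for data of any size: no nontrivial nonnegative datum with bounded tangential support has a global classical solution. The main tool is a maximum principle on the curve of zero vorticity.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Prandtl's system \cite{Pra} governs a slightly viscous fluid in a thin layer along a wall. When the outer flow is at rest, it reads
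\begin{equation}\label{P}
\left\{
\begin{array}{l}
\p_tu+u\p_xu+v\p_yu-\p_y^2u=0,\qquad (t,x,y)\in\R_+\times\R\times\R_+,\\[2pt]
\p_xu+\p_yv=0,\\[2pt]
u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to+\infty}u=0,\qquad u|_{t=0}=u_0.
\end{array}\right.
\end{equation}
The term $v\p_yu$ costs one tangential derivative, and the linearization at a non-monotone shear flow is ill-posed in Sobolev spaces \cite{GD}. We recall three lines of work, which concern various outer flows.

$\bullet$ For data that are monotone in $y$, local solutions were obtained by Oleinik \cite{Olei} through the Crocco transformation, and in \cite{AWXY,MW} by energy methods. See \cite{XZ,JLY} for global results in that setting.

$\bullet$ Without monotonicity, local solutions exist for analytic data \cite{SC,LCS} and for Gevrey 2 data \cite{DG}. For analytic data of size $\e$, Zhang and Zhang \cite{ZZ} obtained a lifespan of order at least $\e^{-4/3}$, and Ignatova and Vicol \cite{IV} reached $\exp(\e^{-1}/\log\e^{-1})$. The main theorem of Paicu and Zhang \cite{PZ} asserts that small analytic data with $\int_0^\infty u_0\,dy=0$ give global solutions, which decay like $t^{-5/4}$ in a weighted $L^2$ norm. It allows a small decaying outer flow, and in particular the flow at rest. A Gevrey 2 version is stated in \cite{WWZ}.

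$\bullet$ Singularities were constructed by E and Engquist \cite{EE}, and then in \cite{KVW,CGIM}. These works treat large solutions that vanish on a vertical line, where $\p_xu$ obeys a closed equation.

\smallskip
Our aim is to decide which small analytic solutions of \eqref{P} are global. Integration in $y$ gives
\begin{equation}\label{mom}
\p_t\int_0^\infty u\,dy+\p_x\int_0^\infty u^2\,dy=-\p_yu|_{y=0},\qquad
\p_t\int_0^\infty yu\,dy=\int_0^\infty (uv-2yu\p_xu)\,dy.
\end{equation}
So the linear flow does not conserve the mean of $u$, but it does conserve the first moment. This moment turns out to govern the answer.

Let $\w t=1+t$, $\Psi=y^2/(8\w t)$ and $\cS_r=\{x\in\C:|\operatorname{Im}x|<r\}$. We denote by $\cA_{\delta,\alpha}$ the space of real functions $u_0$ for which $x\mapsto e^{y^2/8}u_0(x,\cdot)$ has a holomorphic extension $\cS_\delta\to L^2(\R_+)$ with
\[
\|u_0\|_{\delta,\alpha}:=\sup_{x\in\cS_\delta}(1+|x|)^\alpha N_0(x)<\infty,\qquad
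N_0(x):=\|e^{y^2/8}u_0(x,\cdot)\|_{L^2_y}.
\]
We write $T^*$ for the lifespan of the analytic solution (Definition \ref{def1}). Its radius of analyticity is only required to be positive on compact time intervals. In particular, $T^*=\infty$ involves no bound at all as $t\to\infty$.

\begin{thm}\label{th1}
Let $\delta>0$ and $\alpha>1$. There exist $\e_0,C>0$ such that, whenever $\|u_0\|_{\delta,\alpha}\le\e\le\e_0$, the following properties are equivalent.
\begin{itemize}
\item[(i)] The solution of \eqref{P} is global: $T^*=\infty$.
\item[(ii)] For all $t<T^*$ and $x\in\R$,
\begin{equation}\label{T1}
\Bigl|\int_0^\infty yu(t,x,y)\,dy\Bigr|\le C\e\w t^{-2}N_0(x).
\end{equation}
\item[(iii)] For all $t<T^*$, $u(t)$ extends holomorphically to $\cS_{\delta/2}$, where
\begin{equation}\label{T2}
\|e^\Psi u(t,x,\cdot)\|_{L^2_y}\le C\w t^{-\frac74}N_0(x).
\end{equation}
\end{itemize}
When they hold, there is a holomorphic function $\mathfrak b$ on $\cS_{\delta/2}$ such that, with $z=y/\sqrt{\w t}$,
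\begin{equation}\label{T3}
\bigl\|e^\Psi\bigl(u-\mathfrak b(x)\w t^{-2}(z^3-6z)e^{-z^2/4}\bigr)\bigr\|_{L^2_y}
\le C\w t^{-\frac{11}4}\log(2+t)\,N_0(x).
\end{equation}
If $M_0:=\sup_{x\in\R}|\int_0^\infty yu_0\,dy|>C\e^2$, then they fail and
\begin{equation}\label{T4}
\frac1{C\e}\le\log T^*\le\frac C{M_0}\Bigl(\frac{\e}{M_0}\Bigr)^{\frac1{\alpha-1}}.
\end{equation}
\end{thm}

Blow-up can therefore be detected on a single vertical line.

\begin{col}\label{col1}
Under the assumptions of Theorem \ref{th1}, $T^*$ is finite as soon as there is one point $x_0\in\R$ at which $|\int_0^\infty yu_0(x_0,y)\,dy|>C\e N_0(x_0)$, or at which $u_0(x_0,\cdot)$ is nonzero and does not change sign.
\end{col}

For nonnegative data, smallness is not needed, and in two cases neither is analyticity.

\begin{thm}\label{th2}
Let $u_0$ be nonnegative and not identically zero on $I\times\R_+$. Then \eqref{P} has no global classical solution in either of the cases
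\begin{itemize}
\item[(a)] $I=[a,b]$ and $u_0(b,\cdot)=0$;
\item[(b)] $I=[a,\infty)$ and $\liminf_{x\to+\infty}x^{-1}\log\|u_0(x,\cdot)\|_{L^\infty}=-\infty$.
\end{itemize}
It has no global analytic solution in the case
\begin{itemize}
\item[(c)] $I=[a,\infty)$ and $u_0\in\cA_{\delta,\alpha}$ for some $\delta>0$, $\alpha>1$.
\end{itemize}
\end{thm}

\begin{rmk}
(1) Theorem \ref{th1} replaces the exponent $5/4$ of \cite{PZ} by $7/4$, and the zero mean condition by a condition that is necessary and sufficient. It also shows that Theorem 1.1 of \cite{PZ} cannot hold as stated. Indeed $u_0=\e e^{-x^2}\p_y(y^2e^{-y^2/2})$ satisfies its hypotheses, and the solution described there would be a global analytic solution. But $M_0=\e\sqrt{\pi/2}$, so $T^*<\infty$ for small $\e$. The discrepancy comes from the proof of \cite[Lemma 3.2]{PZ}, where $\int_0^\infty u\,dy=0$ is deduced for $t>0$ from $v|_{y=\infty}=0$. This condition is not part of the system; compare \eqref{mom}. The zero mean is used in the same way in \cite{WWZ}. We use no result of these two papers.

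(2) Theorem \ref{th1} holds for every datum in the ball. The moment may have degenerate zeros or no zero at all, and it may be arbitrarily small compared with $u_0$.

(3) The assumption $\alpha>1$ is used only to prove blow-up. The implications (ii)$\Leftrightarrow$(iii)$\Rightarrow$(i) hold for $\alpha=0$, hence for all the data of \cite{PZ}. We do not know whether (i) implies (ii) when $\alpha\le1$, and we do not treat a nonzero outer flow. Nor do we decide whether a nonzero datum in $\cA_{\delta,\alpha}$ satisfies (i)--(iii).
\end{rmk}

\begin{rmk}
(1) Formally, $m=\int_0^\infty yu\,dy$ solves the Burgers equation $\p_sm+\frac3{2\pi}m\p_xm=0$ in the time $s=\log\w t$. This reflects the fact that a quadratic nonlinearity is critical, in the sense of Fujita \cite{Fuj,Lev}, for the Dirichlet heat equation on a half-line. Analytic estimates do not reach the shock time in general, and we do not use this equation. We prove instead that a positive jet cannot decay faster than $1/t$ and must keep moving downstream, until it reaches a place where the velocity is known to be too small.

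(2) The proof compares $(u,\p_yu)$ with solutions of the heat equation, in the spirit of the Crocco transformation and of gradient estimates of Bernstein and Li--Yau type \cite{LY}. Such a comparison degenerates where $\p_yu=0$, and the main new point is Lemma \ref{key}(2), which handles this set. Its role for the inviscid system was shown in \cite{CGM}. The self-similar variables and the spectral splitting are classical \cite{EK,GW}, and Appendix \ref{app} adapts the weighted norm proof of the Cauchy--Kowalevski theorem \cite{Asa}.
\end{rmk}

We close with some notation. The letters $c,C$ stand for positive constants that may change from line to line and depend at most on $\delta$ and $\alpha$. The disc of center $x_0$ and radius $r$ in $\C$ is $D(x_0,r)$. Partial derivatives are often written as subscripts, and $\om=\p_yu$.

\section{Self-similar variables and functional framework}\label{sect2}

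We set
\[
s=\log\w t,\qquad z=y/\sqrt{\w t},\qquad U(s,x,z)=\w t\,u(t,x,y).
\]
Then \eqref{P} becomes
\begin{equation}\label{SS}
\p_sU=\cL U+B(U,\p_xU),\qquad \cL=\p_z^2+\frac z2\p_z+1,\qquad B(w,g)=-wg+\p_zw\int_0^zg,
\end{equation}
with $U|_{z=0}=0$. The change $U\mapsto r^{-1}U(s,x_0+rx,z)$ preserves \eqref{SS} for every $r\ne0$. We may therefore take $\delta=1$. The case $r=-1$ will be called the reflection.

Let $H$ be the complex Hilbert space with norm $\|w\|^2=2\sqrt\pi\int_0^\infty|w|^2e^{z^2/4}\,dz$. Thus $\|e^\Psi u\|_{L^2_y}$ is a constant multiple of $\w t^{-3/4}\|U\|$. Let
\[
V=\{w\in H:\ w'\in H,\ w(0)=0\},\qquad \|w\|_V=\|w'\|,\qquad
\|w\|_W=\sup_{z>0}e^{z^2/8}(|w|+|w'|).
\]
One has $e^{z^2/8}|w(z)|\le C\|w\|_V$. Conjugation by $e^{z^2/8}$ turns $-\cL$ into the harmonic oscillator $-\p_z^2+\frac{z^2}{16}-\frac34$. Hence $\cL$, with the Dirichlet condition, is self-adjoint on $H$ and has the simple eigenvalues $0,-1,-2,\dots$ The first two eigenfunctions are
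\[
\phi=\frac1{2\sqrt\pi}\,ze^{-z^2/4}\qquad\text{and}\qquad(z^3-6z)e^{-z^2/4}.
\]
We have $\|\phi\|=1$ and the orthogonal decomposition
\[
w=m(w)\phi+w^\perp,\qquad m(w)=\int_0^\infty zw\,dz.
\]
Note that $m(U)=\int_0^\infty yu\,dy$. Since $\|w\|_V=\|(1-\cL)^{1/2}w\|$ and $\|w\|_W^2\le C\|w\|_V\|(1-\cL)w\|$, the spectral theorem gives, with $\rho(s)=1+s^{-1/2}$,
\begin{equation}\label{sg}
\|e^{s\cL}w\|\le\|w\|,\qquad \|e^{s\cL}w\|_V\le C\rho(s)\|w\|,\qquad
\|e^{s\cL}w\|_W\le C(1+s^{-\frac34})\|w\|.
\end{equation}
From $H\subset L^1$ and an integration by parts we get
\begin{equation}\label{bil}
\|B(w,g)\|\le C\|w\|_V\|g\|,\qquad m(B(w,g))=-\int_0^\infty w\Bigl(2zg+\int_0^zg\Bigr)dz.
\end{equation}

\begin{Def}\label{def1}
An analytic solution on $[0,T)$ is a weak solution of \eqref{P} with the following property. For each $s_*<\log\w T$ there is $r>0$ such that $U$ extends holomorphically to $x\in\cS_r$, with
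\[
U\in L^\infty([0,s_*]\times\cS_r;H)\cap L^2([0,s_*];L^\infty(\cS_r;V)).
\]
The lifespan $T^*$ is the supremum of all $T$ for which such a solution exists.
\end{Def}

\begin{Def}
A classical solution on $[t_1,t_2]$ is a solution that is continuous, is smooth up to $y=0$ for $t>t_1$, has bounded $u,u_x,u_y,v$, and satisfies $u,u_y\to0$ as $y\to\infty$, locally uniformly in $(t,x)$. A global classical solution is one that is classical on every $[0,T]$.
\end{Def}

For fixed $x$, the function $w=U(\cdot,x,\cdot)$ solves the \emph{linear} equation
\begin{equation}\label{lin}
\p_sw=\cL w+B(w,g),
\end{equation}
with $g=\p_xU(\cdot,x,\cdot)$. If $\|g(s)\|\le\sigma$, this equation is well-posed in $C(H)\cap L^2(V)$. For real $g$ it preserves nonnegativity, by the energy estimate for the negative part. If $\sigma\le1$ and $0<\tau\le1$, then Duhamel's formula, \eqref{sg} and \eqref{bil} give
\begin{equation}\label{smooth}
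\begin{split}
\tau^{\frac12}\|w(s+\tau)\|_V+\tau^{\frac34}\|w(s+\tau)\|_W&\le C\|w(s)\|,\\
\|w(s+1)-e^{\cL}w(s)\|_W&\le C\sigma\|w(s)\|.
\end{split}
\end{equation}
For larger $\sigma$ the same holds with $C$ depending on $\sigma$. By Cauchy's estimates in $x$ and parabolic regularity in $(t,y)$, an analytic solution is therefore classical on each compact subinterval of $(0,T^*)$.

\section{Outline of the proof of Theorem \ref{th1}}\label{sect3}

In this section we state five propositions and deduce Theorem \ref{th1} from them. The first is an existence result that is local in $x$. It is proved in Appendix \ref{app}.

\begin{prop}\label{CK}
There is $c_0>0$ with the following property. Let $U_0:D(x_0,r)\to H$ be holomorphic, with $\|U_0\|\le A\le c_0r$. Then \eqref{SS} has a solution on $[0,c_0r/A]\times D(x_0,r/4)$ with datum $U_0$, holomorphic in $x$, such that
\[
\|U\|+\rho(s)^{-1}\|U\|_V+r\|\p_xU\|\le CA.
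\]
Moreover, two solutions of any size that are holomorphic in $x$ on a connected open set, are bounded in $H$, and have the same datum, coincide.
\end{prop}

By the last statement, solutions on different discs glue together, and they agree with the analytic solution on the real axis as long as it exists.

Section \ref{sect4} deals with \eqref{lin}. Either $w$ decays, or it enters a cone around $\phi$ and then has one sign up to a doubly exponential error.

\begin{prop}\label{cone}
There exist $\theta,\sigma_0\in(0,1)$ such that the following holds for $\cK=\{w:\|w^\perp\|\le\theta|m(w)|\}$ and every solution $w$ of \eqref{lin} on $[0,s_*]$ with $\|g\|\le\sigma_0$.
\begin{itemize}
\item[(1)] One has $|\frac d{ds}m(w)|\le C\|g\|\|w\|$ and $\frac d{ds}\|w\|^2\le C\|g\|\|w\|^2$. Once $w$ is in $\cK$, it stays there. If $w(s)\notin\cK$, then $\|w(s)\|\le Ce^{-3s/4}\|w(0)\|$.
\item[(2)] Assume also that $w$ and $g$ are real, $w(0)\in\cK$, and that $\|g\|_V\le\sigma_0$ and $\frac12\le m(w)\le2$ on $[0,s_*]$. Then for $C\le s\le s_*$ and $z\ge0$,
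\[
w(s,1)\ge c,\qquad w(s,z)\ge-\exp(-e^{s/40}).
\]
\end{itemize}
\end{prop}

The next two propositions are proved in Section \ref{sect5}. They hold for all classical solutions, with no smallness or analyticity. The first says that an almost nonnegative jet reaches any given position downstream.

\begin{prop}\label{prop}
Let $u$ be a classical solution on $[t_0,t_0+T]$ and let $\xi,K>0$. Assume that $-\xi/2\le u<K-\xi$ for $x\in[a,b]$. Let $\tau_*\in(0,T)$, $x_*$, $y_*$ and $\mu_*$ satisfy
\[
a+\xi T+K\tau_*<x_*<b-\xi T,\qquad 0<\mu_*\le\tau_*u(t_0+\tau_*,x_*,y_*),
\]
\[
\ell:=\mu_*\log(T/\tau_*)-(b-x_*)>\xi T.
\]
Then there exist $\tau\in(0,T)$ and $y>0$ such that
\[
\tau\log(T/\tau)\,u(t_0+\tau,b-\xi\tau,y)\ge\ell-\xi T.
\]
\end{prop}

The second says that the velocity cannot be large just upstream of a vertical line on which it is small.

\begin{prop}\label{bar}
Let $u$ be a classical solution on $[t/4,2t]$ with $\|u(t/4)\|_{L^\infty}\le\Lambda/t$. Assume that $u(t',b,\cdot)\le\beta/t$ for $t'\in[t/2,2t]$, where $\beta\ge0$. Then for $x\le b$, $y\ge0$ and $k\ge8$,
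\[
t\,u(t,x,y)\le\beta+\frac\Lambda k+\sqrt{2k\Lambda(b-x)}.
\]
\end{prop}

In Section \ref{sect6} we combine these four results into a blow-up criterion.

\begin{prop}\label{blow}
Let $\|u_0\|_{1,\alpha}\le\e\le\e_0$ with $\e_0$ small. Let $0<A\le2\e$, $S=A^{-1/2}$, $0\le s_0\le3S$ and $s_1=s_0+S$. Assume that the analytic solution exists up to $s_0$, and that $U(s_0)$ is holomorphic on $\cS_{1/2}$ with $\|U(s_0,x)\|\le A$ there. If
\begin{equation}\label{hypM}
M:=\sup_{x\in\R}\|U(s_1,x)\|\ge e^{-S^{2/3}},
\end{equation}
then $\sup_{x\in\R}|m(U(s_1,x))|\ge M/4$ and $\log T^*\le CM^{-1}(\e/M)^{1/(\alpha-1)}$.
\end{prop}

The solution does exist up to $s_1$, by Proposition \ref{CK}.

\begin{proof}[Proof of Theorem \ref{th1}]
For $n\ge0$ we set
\[
A_n=2^{1-n}\e,\qquad S_n=A_n^{-\frac12},\qquad \bar s_n=\sum_{j<n}S_j,\qquad r_n=1-\sum_{j<n}A_j^{\frac14}.
\]
Then $\bar s_n\le3S_n$, and $r_n\ge3/4$ if $\e_0$ is small. Consider the statement
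\[
(H_n)\qquad U\text{ exists up to }\bar s_n,\text{ and }U(\bar s_n)\text{ is holomorphic on }\cS_{r_n}\text{ with }\|U(\bar s_n,x)\|\le A_n.
\]
Clearly $(H_0)$ holds. If $(H_n)$ holds, we apply Proposition \ref{CK} on all discs of radius $A_n^{1/4}$ contained in $\cS_{r_n}$. Since $c_0A_n^{-3/4}>S_n$, the solution extends to $\bar s_{n+1}$ and
\begin{equation}\label{step}
\|U(s,x)\|\le CA_n\qquad\text{for }\bar s_n\le s\le\bar s_{n+1},\quad|\operatorname{Im}x|<r_{n+1}+\tfrac14A_n^{\frac14}.
\end{equation}

\emph{Case 1: $(H_n)$ holds for all $n$.} Then $T^*=\infty$ and $U\to0$ on $\cS_{3/4}$. By \eqref{step} and Cauchy's estimate, on $\cS_{0.7}$ we have $\|\p_xU\|\le\sigma_0$ and $\int_0^\infty\|\p_xU\|\,ds\le C\sum_nA_n^{1/2}<\infty$. If $U(s,x)$ were a nonzero element of $\cK$, then $|\p_sm(U)|\le C\|\p_xU\||m(U)|$ at all later times, and $m(U)$ could not tend to $0$. So Proposition \ref{cone}(1) gives
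\[
\|U(s,x)\|\le Ce^{-3s/4}N_0(x)\qquad\text{on }\cS_{0.7}.
\]
Let $F=B(U,\p_xU)$. By \eqref{bil}, \eqref{smooth} and Cauchy's estimate, $\|F\|\le C\e\rho(s)e^{-3s/2}N_0(x)$ on $\cS_{0.6}$. We insert this into
\[
m(U(s))=-\int_s^\infty m(F)\,ds',\qquad U^\perp(s)=e^{s\cL}U^\perp(0)+\int_0^se^{(s-s')\cL}F^\perp\,ds',
\]
and obtain $\|U\|\le Ce^{-s}N_0(x)$ on $\cS_{0.6}$. This is \eqref{T2}. It follows that $\|F\|\le C\e\rho(s)e^{-2s}N_0(x)$ on $\cS_{1/2}$. The first formula now gives \eqref{T1}. By the second, the component of $e^sU$ along the second eigenfunction converges with an error $O(e^{-s}N_0)$, and the higher components of $U$ are $O((1+s)e^{-2s}N_0)$. This proves \eqref{T3}. Thus (i), (ii) and (iii) all hold.

\emph{Case 2: $(H_n)$ holds and $(H_{n+1})$ fails.} Let $M=\sup_{x\in\R}\|U(\bar s_{n+1},x)\|$. By \eqref{step} and the three lines theorem,
\[
A_n/2\le M^\gamma(CA_n)^{1-\gamma}\qquad\text{with }\gamma=\tfrac14A_n^{\frac14}=\tfrac14S_n^{-\frac12}.
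\]
Hence $M\ge e^{-C\sqrt{S_n}}\ge e^{-S_n^{2/3}}$. Proposition \ref{blow}, with $A=A_n$ and $s_0=\bar s_n$, shows that (i) fails. It also gives $\sup_\R|m(U(\bar s_{n+1}))|\ge\frac14e^{-S_n^{2/3}}$. Each of (ii) and (iii) would bound this quantity by $Ce^{-S_n}$, so both fail when $\e_0$ is small.

It remains to prove \eqref{T4}. The lower bound follows from Proposition \ref{CK}. For real $x$ and $s\le S_0$ we have $\|\p_xU\|\le C\e$, so Proposition \ref{cone}(1) gives
\[
|\p_sm(U)|\le C\e\bigl(|m(U)|+\e e^{-3s/4}\bigr).
\]
As $\e S_0$ is small, $\sup_\R|m(U(S_0))|\ge M_0/2-C\e^2$. If $M_0/\e^2$ is large, this is at least $M_0/4$, which exceeds $e^{-S_0^{2/3}}$. We conclude by Proposition \ref{blow} with $A=A_0$ and $s_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{col1}]
The first condition contradicts \eqref{T1} at $t=0$. For the second, suppose that $T^*=\infty$. The function $w=U(\cdot,x_0,\cdot)$ keeps its sign, so \eqref{bil} gives $|\frac d{ds}m(w)|\le3\|g\|_{L^\infty}|m(w)|$. By \eqref{T2}, \eqref{smooth} and Cauchy's estimate, $\|g\|_{L^\infty}\le C\e\rho(s)e^{-s}$. Since $m(w(0))\neq0$, the moment does not tend to $0$, which contradicts \eqref{T1}.
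\end{proof}

\section{The evolution on a vertical line}\label{sect4}

This section contains the proof of Proposition \ref{cone}. We choose $\theta$ small, and then $\sigma_0$ small compared with $\theta^2$.

\begin{proof}[Proof of Proposition \ref{cone}]
(1) The bound on $\frac d{ds}m(w)$ follows from \eqref{bil}. Let $p=|m(w)|^2$ and $q=\|w^\perp\|^2$. Again by \eqref{bil},
\[
\tfrac12q'\le q-\|w^\perp\|_V^2+C\|g\|\bigl(p+\|w^\perp\|_V^2\bigr).
\]
Since $\|w^\perp\|_V^2\ge2q$, we find
\[
q'\le-2q+C\|g\|(p+q),\qquad|p'|\le C\|g\|(p+q).
\]
This gives the bound on $\frac d{ds}\|w\|^2$. Outside $\cK$ we have $p\le\theta^{-2}q$, hence $q'\le-\frac32q$ and $(q-\theta^2p)'\le0$. The second inequality shows that $w$ cannot leave $\cK$, and the first gives the decay.

(2) By \eqref{sg} and \eqref{smooth}, for $s\ge1$,
\[
\|w(s)-m(w(s-1))\phi\|_W\le C(\theta+\sigma_0).
\]
Both functions vanish at $z=0$, and $\phi\ge cz$ on $[0,16]$. So for $s\ge1$,
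\[
w\ge\phi/4\quad\text{on }[0,16],\qquad|w|\le C_1e^{-z^2/8}\quad\text{on }\R_+.
\]
In particular $w(s,1)\ge c$. It remains to treat $z\ge16$. Let $G=\int_0^zg$. We may assume $|g|,|G|\le1$, and \eqref{lin} reads
\[
\cP w:=\p_sw-\p_z^2w-(z/2+G)\p_zw-(1-g)w=0.
\]
Since $\cP e^{-\nu z^2}=\bigl((\nu-4\nu^2)z^2+2\nu Gz+2\nu-1+g\bigr)e^{-\nu z^2}$, we have for $z\ge16$
\[
\cP e^{-z^2}\le-z^2e^{-z^2},\qquad\cP e^{-z^2/8}\ge\frac{z^2}{32}e^{-z^2/8}.
\]
Let $R$ solve $R'=\max(1,R/32)$ with $e^{-R(1)}=1+C_1$, and put $\underline w=e^{-z^2}-e^{-R(s)-z^2/8}$. Then
\[
\cP\underline w\le-z^2e^{-z^2}+\Bigl(R'-\frac{z^2}{32}\Bigr)e^{-R-z^2/8}.
\]
The last term is positive only if $R>z^2$, and then it is at most $Re^{-R}\le z^2e^{-z^2}$. Thus $\cP\underline w\le0$. Moreover $\underline w\le w$ at $s=1$ and at $z=16$, and both functions tend to $0$ as $z\to\infty$. The maximum principle gives $w\ge\underline w\ge-e^{-R(s)}$. Finally $R(s)\ge e^{s/40}$ for $s\ge C$.
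\end{proof}

\section{A maximum principle on the curve of zero vorticity}\label{sect5}

Here we prove Propositions \ref{prop} and \ref{bar}, and then Theorem \ref{th2}. Let $\cD=\p_t+u\p_x+v\p_y-\p_y^2$. A classical solution satisfies
\begin{equation}\label{Deq}
\cD u=0,\qquad\cD\om=0,\qquad\cD\om_y=u_x\om_y-\om\om_x,\qquad\om_y|_{y=0}=0.
\end{equation}
We begin with two consequences of the usual maximum principle.

\begin{lem}\label{sign}
Let $u$ be a classical solution on $[t_0,t_1]$ and let $t\in[t_0,t_1]$.
\begin{itemize}
\item[(1)] At time $t$, one has $u^2+2(t-t_0)\om^2\le\|u(t_0)\|_{L^\infty}^2$.
\item[(2)] Let $\xi\ge0$. If $u(t_0,x_0,\cdot)\le\xi$, then $u(t,x_0+\xi(t-t_0),\cdot)\le\xi$. If $u(t_0,x_0,\cdot)\ge-\xi$, then $u(t,x_0-\xi(t-t_0),\cdot)\ge-\xi$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Deq}, the function in (1) is a bounded subsolution for $\cD$ and satisfies the Neumann condition at $y=0$. For (2), the function $f(t,y)=u(t,x_0+\xi(t-t_0),y)-\xi$ solves $f_t+u_xf+vf_y-f_{yy}=0$. It is nonpositive at $t=t_0$ and at $y=0$, hence everywhere. The last assertion follows by reflection.
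\end{proof}

By a \emph{reference family} we mean a smooth function $\bu(t,\zeta,\mu)$ with the following properties:
\begin{itemize}
\item $\bu_t=\bu_{\zeta\zeta}$, $\ \bu_\mu>0$, and $\Delta:=\bu_\zeta\bu_{\zeta\mu}-\bu_\mu\bu_{\zeta\zeta}>0$;
\item $\bu(t,\cdot,\mu)$ has exactly one critical point, where it attains its maximum $\bM(t,\mu)$;
\item for each $t$, the map $(\zeta,\mu)\mapsto(\bu,\bu_\zeta)$ is a diffeomorphism onto an open set that contains the values of $(u,\om)$.
\end{itemize}
At the critical point we have $\bu_{\zeta\zeta}<0$ and
\begin{equation}\label{Mbar}
\bM_\mu=\bu_\mu,\qquad\bM_t=\bu_{\zeta\zeta},\qquad\bM_{tt}=\bu_{\zeta\zeta\zeta\zeta}-\bu_{\zeta\zeta\zeta}^2/\bu_{\zeta\zeta}.
\end{equation}
We define functions $\zeta,\mu$ of $(t,x,y)$ by $u=\bu(t,\zeta,\mu)$ and $\om=\bu_\zeta(t,\zeta,\mu)$. For a given $T$ we set
\begin{equation}\label{Xi}
\Xi(t,x,y)=x+\int_t^T\bM\bigl(t',\mu(t,x,y)\bigr)\,dt'.
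\end{equation}
This is the position reached at time $T$ by a point that leaves $x$ at time $t$ with the peak velocity of the matching reference solution. Differentiating the two defining relations in $y$, we get
\begin{equation}\label{muy}
\Delta\,\mu_y=\bu_\zeta E,\qquad\Delta\,(\zeta_y-1)=-\bu_\mu E,\qquad\text{where }E:=u_{yy}-\bu_{\zeta\zeta}(t,\zeta,\mu).
\end{equation}
With $J=\int_t^T\bM_\mu(t',\mu)\,dt'$, which is positive for $t<T$, we also have
\begin{equation}\label{DXi}
(\p_t+u\p_x)\Xi=u-\bM+J(\p_t+u\p_x)\mu,\qquad\p_x\Xi=1+J\mu_x.
\end{equation}

\begin{lem}\label{key}
Let $(u,v)$ be a smooth solution of the first two equations of \eqref{P} near $P=(t_0,x_0,y_0)$, where $t_0<T$ and $y_0>0$. Assume that $\Xi(t_0,x_0,\cdot)$ has a local maximum at $y_0$.
\begin{itemize}
\item[(1)] If $\om(P)\ne0$, then $(\p_t+u\p_x)\Xi(P)<0$.
\item[(2)] If $\om(P)=0$, then $P$ is not a local maximum of the restriction of $\Xi$ to $\{x\ge\gamma(t)\}$, where $\gamma(t)=x_0+\int_{t_0}^t\bM(t',\mu(P))\,dt'$.
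\end{itemize}
In particular, $\Xi$ has no interior local maximum in $(t,x,y)$.
\end{lem}

\begin{proof}
Since $J>0$, the function $\mu(t_0,x_0,\cdot)$ has a local maximum at $y_0$.

(1) At $P$ we have $\mu_y=0$ and $\bu_\zeta\ne0$, so \eqref{muy} gives $E=0$ and $\zeta_y=1$. By the chain rule and $\bu_t=\bu_{\zeta\zeta}$, the equations $\cD u=\cD\om=0$ reduce at $P$ to
\[
\bu_\zeta\cD\zeta+\bu_\mu\cD\mu=0,\qquad\bu_{\zeta\zeta}\cD\zeta+\bu_{\zeta\mu}\cD\mu=0.
\]
Thus $\cD\mu=0$, that is, $(\p_t+u\p_x)\mu=\mu_{yy}\le0$. As $u<\bM$ at $P$, the claim follows from \eqref{DXi}.

(2) Suppose that $P$ is such a maximum. We have $u(P)=\bM=\gamma'(t_0)$. Hence $(\p_t+u\p_x)\Xi=0$ and $\p_x\Xi\le0$ at $P$. By \eqref{DXi},
\begin{equation}\label{first}
(\p_t+u\p_x)\mu=0\qquad\text{and}\qquad u_x=\bu_\mu\mu_x<0\qquad\text{at }P.
\end{equation}
Since $\om=\bu_\zeta=0$ at $P$, it follows that $u_{yy}=u_t+uu_x=\bu_t=\bu_{\zeta\zeta}<0$ there. So $E(P)=0$, and \eqref{muy} gives $\zeta_y=1$ and $\mu_y=\mu_{yy}=0$ at $P$.

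We next compare higher derivatives in $y$. On the vertical line through $P$, $\bu_\zeta=\om$ has a simple zero at $y_0$ with negative slope. Therefore $\mu_y=-(y-y_0)k(y)E$ with a smooth $k>0$. A local maximum of $\mu$ forces $E_y(P)=0$ and $E_{yy}(P)\ge0$. Then $\zeta_{yy}(P)=0$ by \eqref{muy}, and these two relations become
\begin{equation}\label{higher}
u_{yyy}=\bu_{\zeta\zeta\zeta},\qquad u_{yyyy}\ge\bu_{\zeta\zeta\zeta\zeta}\qquad\text{at }P.
\end{equation}

As $\om_y(P)\ne0$, there is a smooth curve $(t,X(t),Y(t))$ through $P$ on which $\om=0$ and $\dot X=u$. Differentiating $\om=0$ and using \eqref{Deq}, we find $\dot Y-v=-u_{yyy}/u_{yy}$. Then \eqref{Deq} gives
\begin{equation}\label{X3}
\ddot X=u_{yy},\qquad\dddot X=u_{yyyy}-u_{yyy}^2/u_{yy}+u_xu_{yy}.
\end{equation}
Let $\mu(t)$ be the value of $\mu$ on the curve. Then $\dot X=\bM(t,\mu(t))$, and $\dot\mu(t_0)=0$ by \eqref{first}. Hence $\dddot X=\bM_{tt}+\bM_\mu\ddot\mu$ at $t_0$. From \eqref{Mbar} and \eqref{first}--\eqref{X3} we obtain
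\[
\bM_\mu\,\ddot\mu(t_0)\ge u_xu_{yy}(P)>0.
\]
So for $t$ slightly larger than $t_0$ we have $\mu(t)>\mu(P)$, and therefore $X(t)>\gamma(t)$. At such a point of the curve,
\[
\Xi>\gamma(t)+\int_t^T\bM(t',\mu(P))\,dt'=\Xi(P),
\]
which is a contradiction.
\end{proof}

We first apply the lemma to a family of parabolas.

\begin{proof}[Proof of Proposition \ref{bar}]
We may assume that $u_*:=u(t,x,y)>0$. Let $\kappa=k\Lambda/t^2$ and $T=t+u_*/\kappa$. By Lemma \ref{sign}(1), $|u|\le\Lambda/t$ and $\om^2\le2\Lambda^2/t^3$ on $[t/2,2t]$. In particular $T<2t$. We denote the running variables by $(t',x',y')$ and use the reference family $\bu=\mu-\kappa t'-\kappa\zeta^2/2$, with $(\zeta,\mu)\in\R^2$. Then
\[
\Xi=x'+(T-t')Q-\frac\kappa2(T-t')^2,\qquad Q=u+\frac{\om^2}{2\kappa}\le u+\frac{\Lambda}{kt}.
\]
Consider $\Xi$ on $[t/2,T]\times(-\infty,b]\times[0,\infty)$, and let $Q_0=(\beta+\Lambda/k)/t$. At $t'=T$ we have $\Xi\le b$. The same is true at $t'=t/2$, because $Q\le2\Lambda/t\le\kappa t/4$. At $x'=b$, at $y'=0$ and in the limit $y'\to\infty$, we have $Q\le Q_0$, hence $\Xi\le b+Q_0^2/(2\kappa)$. Also $\Xi\to-\infty$ as $x'\to-\infty$. By Lemma \ref{key}, $\Xi\le b+Q_0^2/(2\kappa)$ everywhere. Since $\Xi(t,x,y)\ge x+u_*^2/(2\kappa)$, we get $u_*\le Q_0+\sqrt{2\kappa(b-x)}$, as claimed.
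\end{proof}

The second family consists of the multiples of the dipole solution of the heat equation.

\begin{proof}[Proof of Proposition \ref{prop}]
We pass to a moving frame:
\[
\tilde u(\tau,x,y)=u(t_0+\tau,x-\xi\tau,y)+\xi\qquad\text{on}\quad\Omega=[0,T]\times[a+\xi T,b]\times[0,\infty).
\]
This function solves the first two equations of \eqref{P} and satisfies $\xi/2\le\tilde u<K$. At $y=0$ one has $\tilde u=\xi$ and $\tilde u_{yy}=0$. For $\zeta,\mu>0$ let
\[
\bu(\tau,\zeta,\mu)=\frac\mu\tau\,\Phi\Bigl(\frac\zeta{\sqrt\tau}\Bigr),\qquad\Phi(z)=\frac z{\sqrt2}\,e^{\frac12-\frac{z^2}4}.
\]
Here $\max\Phi=\Phi(\sqrt2)=1$, and $\Phi'/\Phi=1/z-z/2$ is a decreasing diffeomorphism from $(0,\infty)$ onto $\R$. So $\bu$ is a reference family for $\tilde u$, with $\bM=\mu/\tau$. Writing $z=\zeta/\sqrt\tau$, we have
\[
\frac1z-\frac z2=\frac{\sqrt\tau\,\tilde u_y}{\tilde u},\qquad\mu=\frac{\tau\tilde u}{\Phi(z)}\ge\tau\tilde u,\qquad\Xi=x+\mu\log\frac T\tau.
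\]
The function $\Xi$ is continuous on $\Omega$ and equals $x$ at $\tau=0$ and at $\tau=T$. As $y\to\infty$ it tends uniformly to $x+\xi\tau\log(T/\tau)$, which is at most $b+\xi T/e$.

To keep away from the left side of $\Omega$, we introduce
\[
\Xi_1=x+h(\tau),\qquad h(\tau)=\int_\tau^T\min\Bigl(\frac{\mu_*}{\tau'},K\Bigr)d\tau',\qquad\Xi^*=\sup_\Omega\min(\Xi,\Xi_1).
\]
Since $\mu_*<K\tau_*$, we have $h(\tau_*)=\mu_*\log(T/\tau_*)$. Evaluating at $(\tau_*,x_*+\xi\tau_*,y_*)$ gives $\Xi^*\ge b+\ell$. On the left side of $\Omega$,
\[
\Xi_1\le a+\xi T+K\tau_*+h(\tau_*)<b+\ell.
\]
Hence the supremum is attained at a point $P=(\tau,x,y)$ with $0<\tau<T$ and $x>a+\xi T$. If $\Xi(P)>\Xi^*$, a small decrease of $\tau$ would increase $\min(\Xi,\Xi_1)$. So $\Xi(P)=\Xi^*\le\Xi_1(P)$. Also $\Xi\le\Xi^*$ where $\Xi_1>\Xi^*$. By continuity, $P$ is a local maximum of $\Xi$ on $\Omega\cap\{\Xi_1\ge\Xi^*\}$.

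\emph{The point $P$ is not on the wall.} At $P$ we have $\mu\log(T/\tau)\ge\ell$. If $y=0$, then
\[
\Phi(z)=\frac{\xi\tau}\mu\le\frac{\xi\tau\log(T/\tau)}\ell<\frac1e.
\]
Since $\Phi\ge\sqrt3/e$ on $[\sqrt2,\sqrt6]$, the point $z$ lies outside this interval, and so $\Phi'(z)\Phi''(z)<0$. Then \eqref{muy} gives $\Delta\mu_y=-\bu_\zeta\bu_{\zeta\zeta}>0$, which contradicts maximality.

\emph{The vorticity vanishes at $P$.} Otherwise, by Lemma \ref{key}(1), $\Xi>\Xi^*$ at the points $(\tau-\sigma,x-\sigma\tilde u(P),y)$ for small $\sigma>0$. These points lie in $\Omega$ because $\tilde u>0$. They also satisfy $\Xi_1\ge\Xi^*$, which gives a contradiction. This is clear if $\Xi_1(P)>\Xi^*$. If $\Xi_1(P)=\Xi^*$, then $\mu\log(T/\tau)=h(\tau)\le\mu_*\log(T/\tau)$. So $\tilde u(P)<\mu/\tau\le\mu_*/\tau$, and hence $\tilde u(P)<-h'(\tau)$.

\emph{The point $P$ lies on $x=b$.} Assume that $x<b$. By Lemma \ref{key}, $P$ is not an interior local maximum of $\Xi$, so $\Xi_1(P)=\Xi^*$. As $\mu=\tau\tilde u<K\tau$ at $P$, this gives $h(\tau)<K\tau\log(T/\tau)$. If $\mu_*\ge K\tau$, the integrand of $h(\tau)$ would be at least $K\tau/\tau'$, which is impossible. Thus $\mu_*<K\tau$, so $h=\mu_*\log(T/\cdot)$ near $\tau$ and $\mu(P)=\mu_*$. Near $P$, the set $\{\Xi_1\ge\Xi^*\}$ is then exactly the set in Lemma \ref{key}(2), and we have a contradiction.

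We conclude that $\tau\log(T/\tau)\,\tilde u(\tau,b,y)=\Xi^*-b\ge\ell$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
In this proof the constants may depend on $u$. Suppose that the solution is global. Then $u\ge0$ for $x\in I$, by Lemma \ref{sign}(2) or, in case (c), by \eqref{lin}. Fix $t_0\in(0,1)$, an interior point $x_*$ of $I$ and $y_*$ with $u(t_0,x_*,y_*)>0$. Let $K=1+\|u(t_0)\|_{L^\infty}$. Choose $\tau_*$ so small that $a+K\tau_*<x_*$ and $\mu_*:=\tau_*u(t_0+\tau_*,x_*,y_*)>0$. For $b\in I$ with $b>x_*$, define $T$ by $\mu_*\log(T/\tau_*)=b-x_*+2$. We apply Proposition \ref{prop} and let $\xi\to0$. Since $u_x$ is bounded, we obtain
\begin{equation}\label{F1}
\sup_{0<\tau<T,\ y>0}\tau\log(T/\tau)\,u(t_0+\tau,b',y)\ge1\qquad\text{for all }b'\in I\cap[b,b+1].
\end{equation}

In case (a), let $b$ be the right end of $I$. Then $u(t,b,\cdot)=0$ by Lemma \ref{sign}(2), which contradicts \eqref{F1}.

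In case (b), let $\beta=\|u_0(b,\cdot)\|_{L^\infty}$. Since $\log T\le Cb$ for large $b$, we can choose $b$ with $T\ge1$ and $2\beta T^2<t_0$. Let $b'=b+2\beta T$. Lemma \ref{sign}(2), with $\xi=2\beta T/t$, gives $u(t,b',\cdot)\le2\beta T/t$ for $t\le2T$. So the supremum in \eqref{F1} is at most $2\beta T^2/t_0<1$.

In case (c), we apply Proposition \ref{CK} on $D(b,\delta)$ with $b$ large. It gives $\w t|u(t,b,\cdot)|\le Cb^{-\alpha}$ for $t\ge t_0$ and $\log\w t\le cb^\alpha$. This range contains $[t_0,t_0+T]$. So the supremum in \eqref{F1}, with $b'=b$, is at most $Cb^{1-\alpha}<1$.
\end{proof}

\section{Blow-up of the solutions that do not decay}\label{sect6}

\begin{proof}[Proof of Proposition \ref{blow}]
Recall that $S$ is large when $\e_0$ is small. We set
\[
\eta=e^{-S/4},\qquad\xi=\exp(-e^{S/80}),\qquad t_1=e^{s_1}-1,\qquad m_1(x)=m(U(s_1,x)).
\]

\emph{Step 1: the solution near time $s_1$.} By Proposition \ref{CK}, $\|U\|+\|\p_xU\|\le CA$ on $[s_0,s_1+2]\times\cS_{1/8}$. In particular $M\le CA$. By Cauchy's estimate, on $\cS_{1/16}$ we have $|m_1'|+|m_1''|\le CA\le1$, and $\|\p_xU\|_V\le CA$ for $s\ge s_0+1$.

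We apply Proposition \ref{cone}(1) at a point $x\in\cS_{1/16}$, noting that $AS$ is small. If $U(s_1-S/2,x)\notin\cK$, then $\|U(s,x)\|\le CAe^{-3S/8}<\eta$ on $[s_1-S/2,s_1+2]$. Otherwise, on this interval, $U(s,x)$ stays in $\cK$ and $|m(U(s,x))-m_1(x)|\le|m_1(x)|/2$. In both cases
\begin{equation}\label{B1}
\|U(s,x)\|\le3|m_1(x)|+\eta\qquad\text{for }s\in[s_1,s_1+2],\ x\in\cS_{1/16}.
\end{equation}
With \eqref{hypM}, this gives $\sup_\R|m_1|\ge M/4$.

If $x$ is real and $\pm m_1(x)\ge\eta$, we are in the second case. Proposition \ref{cone}(2) applies to $U/m_1(x)$ from time $s_1-S/2$ on, and yields
\begin{equation}\label{B2}
\pm u(t_1,x,\cdot)\ge-\xi/2,\qquad\sup_y\,\bigl(\pm t_1u(3t_1,x,y)\bigr)\ge c|m_1(x)|.
\end{equation}
From \eqref{B1}, \eqref{smooth} and Lemma \ref{sign}(1) we also get
\begin{equation}\label{B3}
\|u(t)\|_{L^\infty}\le CM/t_1\qquad\text{for }2t_1\le t<T^*.
\end{equation}

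\emph{Step 2: the far field.} We define
\[
X=(K_1\e/M)^{\frac1{\alpha-1}},\qquad\Theta=K_0X/M,\qquad T=e^\Theta.
\]
The large constant $K_0$ is fixed in Step 4. Then $K_1$ is chosen large, and $\e_0$ is chosen last. Since $M\le CA\le C\e$, we have $X\ge4$ and $\Theta\ge cS^2\ge10s_1$. By \eqref{hypM}, $X$ and $\Theta$ are at most $e^{CS^{2/3}}$. Therefore
\begin{equation}\label{B4}
X\Theta\le\eta^{-\frac1{10}},\qquad\xi T\le\eta\le M^2.
\end{equation}
We assume that $T^*>4T$ and seek a contradiction. This will prove the proposition.

For real $x$ with $|x|\ge X/2$, the datum is bounded on $D(x,1)$ by $C\e X^{-\alpha}=CK_0/(K_1\Theta)$. If $K_1/K_0$ is large, Proposition \ref{CK} applies up to $s=2\Theta$ and gives
\begin{equation}\label{B5}
\|U\|+t\|u(t,x,\cdot)\|_{L^\infty}\le\frac1{2\Theta}\qquad\text{for }|x|\ge X/2,\quad1\le t\le4T.
\end{equation}

\emph{Step 3: a global bound.} Let $\Lambda_0=\sup_{1\le t\le2T}t\|u(t)\|_{L^\infty}$, which is finite. For $1\le t\le4$ we have $t|u|\le C\e$. For $4\le t\le2T$ and $|x|\le X$, we use Proposition \ref{bar} and its reflection, with $b=X$, $\beta=1$, $\Lambda=4\Lambda_0$ and $k=16$. Together with \eqref{B5}, this gives $\Lambda_0\le1+\Lambda_0/4+16\sqrt{\Lambda_0X}$. Hence
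\begin{equation}\label{B6}
\Lambda_0\le CX.
\end{equation}

\emph{Step 4: propagation of the jet.} After a reflection if necessary, there is $x_*\in\R$ with $m_1(x_*)\ge M/5$. By \eqref{B5}, $|x_*|<X/2$. Since $|m_1'|\le CA$, we have $m_1\ge M/10$ on $[x_*-d,x_*+d]$, where $d=cM/A\le1$. Let
\[
a=x_*-d,\qquad b=\sup\{x\in[x_*,X]:\ m_1\ge\eta\text{ on }[x_*,x]\}\ge x_*+d.
\]
By \eqref{B2} and Lemma \ref{sign}(2), $u\ge-\xi/2$ for $t_1\le t\le2T$ and $a\le x\le b-\xi T$.

We apply Proposition \ref{prop} on the interval $[a,b-\xi T]$, with
\[
t_0=2t_1,\qquad\tau_*=t_1,\qquad K=CM/t_1,\qquad\mu_*=cM.
\]
These choices are allowed by \eqref{B2} and \eqref{B3}. The condition on $x_*$ holds because $2\xi T+K\tau_*\le CM<d$. Finally,
\[
\ell\ge cM(\Theta-s_1)-2X\ge(cK_0/2-2)X\ge2
\]
once $K_0$ is large; here $c$ does not depend on $K_0$ or $K_1$. For $t=t_0+\tau$ we have $\tau\log(T/\tau)\le\tau\Theta+1\le t\Theta$. We thus find a point such that
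\begin{equation}\label{B7}
t\,u(t,x,y)\ge1/\Theta,\qquad2t_1\le t\le2T,\qquad b-2\eta\le x\le b.
\end{equation}

\emph{Step 5: the contradiction.} If $b=X$, then \eqref{B7} contradicts \eqref{B5}. So $b<X$, and hence $m_1(b)=\eta$ and $m_1'(b)\le0$. Let $r=\eta^{1/4}$.

Suppose first that $|m_1'(b)|\le r$. By Taylor's formula and \eqref{B1}, $\|U(s_1,\cdot)\|\le Cr^2$ on $D(b,r)$. Proposition \ref{CK} applies on this disc from time $s_1$ on, for a duration $c/r\ge2\Theta$. At the point \eqref{B7} it gives $t|u|\le Cr^2$. This is smaller than $1/\Theta$ by \eqref{B4}.

Suppose next that $m_1'(b)<-r$, and let $b_1=b+2r^2$. On $[b+r^2,b_1]$, Taylor's formula gives $m_1\le\eta-r^3+2r^4\le-\eta$. By \eqref{B2}, $u(t_1)\le\xi/2$ on this interval. Since $2\xi T\le r^2$, Lemma \ref{sign}(2) shows that $u(t',b_1,\cdot)\le\xi/2$ for $t_1\le t'\le4T$. We now use Proposition \ref{bar} at $b_1$, with $\beta=\eta$, $\Lambda=4\Lambda_0$ and $k=\eta^{-1/6}$. At the point \eqref{B7} we have $b_1-x\le3\eta^{1/2}$, so by \eqref{B6}
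\[
t\,u(t,x,y)\le\eta+CX\eta^{\frac16}+C\bigl(X\eta^{-\frac16}\eta^{\frac12}\bigr)^{\frac12}\le CX\eta^{\frac16}.
\]
This is again smaller than $1/\Theta$ by \eqref{B4}. So \eqref{B7} is impossible, and $T^*\le4T$.
\end{proof}

\appendix

\section{The proof of Proposition \ref{CK}}\label{app}

By scaling we take $x_0=0$ and $r=2$. For $\lambda>0$ let $d(s,x)=1-|x|-\lambda(s+2\sqrt s)$, so that $\p_sd=-\lambda\rho$. Consider the Banach space of maps from $\{s>0,\ d>0\}$ to $V$ that are measurable in $s$ and holomorphic in $x$, with finite norm
\[
\mathcal N_\lambda(U)=\sup\bigl(\rho^{-1}\|U\|_V+d^{\frac14}\|\p_xU\|\bigr).
\]
Let $U$ and $\tilde U$ have norm $1$, and set
\[
F=B(U,\p_x\tilde U),\qquad\mathcal B(U,\tilde U)(s)=\int_0^se^{(s-s')\cL}F(s')\,ds'.
\]
By \eqref{bil}, $\|F\|\le C\rho d^{-1/4}$. Cauchy's estimate on a disc of radius $d/2$ then gives $\|\p_xF\|\le C\rho d^{-5/4}$. Since $\rho\,ds=-\lambda^{-1}\p_sd\,ds$, we obtain
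\[
\|\mathcal B\|\le\int_0^s\|F\|\,ds'\le C\lambda^{-1},\qquad\|\p_x\mathcal B\|\le C\lambda^{-1}d^{-\frac14}.
\]
For the $V$ norm we use \eqref{sg} and the inequality $d(s',x)\ge\lambda(s-s')$:
\[
\|\mathcal B\|_V\le C\lambda^{-1}+C\lambda^{-\frac14}\int_{(s-1)_+}^s(s-s')^{-\frac34}\rho(s')\,ds'
\le C\bigl(\lambda^{-1}+\lambda^{-\frac14}\bigr)\rho(s).
\]
Thus, for general $U$ and $\tilde U$,
\begin{equation}\label{A1}
\mathcal N_\lambda\bigl(\mathcal B(U,\tilde U)\bigr)\le C\bigl(\lambda^{-1}+\lambda^{-\frac14}\bigr)\mathcal N_\lambda(U)\,\mathcal N_\lambda(\tilde U).
\end{equation}

We also have $\mathcal N_\lambda(e^{s\cL}U_0)\le CA$. Take $\lambda=C_0A$ with $C_0$ large, and then $c_0\le1/(24C_0)$. By \eqref{A1}, the equation $U=e^{s\cL}U_0+\mathcal B(U,U)$ has a solution with $\mathcal N_\lambda(U)\le CA$, obtained by contraction. It satisfies $\|U\|\le A+CA^2/\lambda\le CA$. For $|x|<1/2$ and $s\le2c_0/A$ we have $d\ge\frac12-6C_0c_0\ge\frac14$. This gives the stated bounds.

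For uniqueness, take two bounded holomorphic solutions with the same datum. After rescaling we may assume that both are defined for $x\in D(0,2)$. By Cauchy's estimate and \eqref{smooth}, their norms $\mathcal N_\lambda$ are bounded independently of $\lambda$, for $\lambda$ large. So \eqref{A1} shows that they coincide on $\{d>0\}$ if $\lambda$ is large enough. By analytic continuation in $x$, they coincide everywhere on a short time interval. Its length depends only on the bounds, so the argument can be repeated. \qed

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{Asa} K. Asano, A note on the abstract Cauchy--Kowalewski theorem, \emph{Proc. Japan Acad. Ser. A} 64 (1988).

\bibitem{CGIM} C. Collot, T.-E. Ghoul, S. Ibrahim and N. Masmoudi, On singularity formation for the two dimensional unsteady Prandtl system around the axis, arXiv:1808.05967.

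\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi, Singularities and unsteady separation for the inviscid two-dimensional Prandtl system, arXiv:1903.08244.

\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equations without any structural assumption, \emph{Ann. PDE} 5 (2019).

\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, \emph{Comm. Pure Appl. Math.} 50 (1997).

\bibitem{EK} M. Escobedo and O. Kavian, Variational problems related to self-similar solutions of the heat equation, \emph{Nonlinear Anal.} 11 (1987).

\bibitem{Fuj} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966).

\bibitem{GW} Th. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$, \emph{Arch. Ration. Mech. Anal.} 163 (2002).

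\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{IV} M. Ignatova and V. Vicol, Almost global existence for the Prandtl boundary layer equations, \emph{Arch. Ration. Mech. Anal.} 220 (2016).

\bibitem{JLY} H. Jia, Z. Lei and C. Yuan, Global well-posedness and regularity of the dynamical Prandtl equation, arXiv:2606.13134.

\bibitem{KVW} I. Kukavica, V. Vicol and F. Wang, The van Dommelen and Shen singularity in the Prandtl equations, \emph{Adv. Math.} 307 (2017).

\bibitem{Lev} H. A. Levine, The role of critical exponents in blowup theorems, \emph{SIAM Rev.} 32 (1990).

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).

\bibitem{LCS} M. C. Lombardo, M. Cannone and M. Sammartino, Well-posedness of the boundary layer equations, \emph{SIAM J. Math. Anal.} 35 (2003).

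\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{Olei} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{PZ} M. Paicu and P. Zhang, Global existence and decay of solutions to Prandtl system with small analytic data, arXiv:1911.03690.

\bibitem{Pra} L. Prandtl, \"Uber Fl\"ussigkeitsbewegung bei sehr kleiner Reibung, \emph{Verh. III. Internat. Math.-Kongr.}, Heidelberg, 1904.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I, \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{WWZ} C. Wang, Y. Wang and P. Zhang, On the global small solution of 2-D Prandtl system with initial data in the optimal Gevrey class, arXiv:2103.00681.

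\bibitem{XZ} Z. Xin and L. Zhang, On the global existence of solutions to the Prandtl's system, \emph{Adv. Math.} 181 (2004).

\bibitem{ZZ} P. Zhang and Z. Zhang, Long time well-posedness of Prandtl system with small and analytic initial data, \emph{J. Funct. Anal.} 270 (2016).

\end{thebibliography}

\end{document}
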